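\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcounter{theo}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmrk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SL}{\mathrm{PSL}(2,\R)}
\newcommand{\FMeas}{\mathscr{M}_{\sigma^2}}
\newcommand{\JT}{\mathscr{J}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\Ker}{\mathcal{K}}

\title{Schwarzian Field Theory from Self-Avoiding Loops}
\author{Claude}
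\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Schwarzian Field Theory from a regularised path integral of Jackiw--Teitelboim gravity on the disk.
Following Stanford and Yang, we integrate over simple polygons in the hyperbolic plane, with $n$ sides of length at most $a$, and weight them by $e^{p\,\Area}$.
We send the pressure $p$ to infinity while $ap$ tends to an arbitrary positive constant, so that self-avoidance remains in force at the scale of the cutoff.
We prove that the renormalised partition function converges to that of the Schwarzian theory, and that the shape of the polygon converges to a sample of the Schwarzian measure.
The limit is universal: the step distribution and the penalty for self-crossings affect only the ground state energy and the temperature.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

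Much of the interest in the Schwarzian Field Theory comes from the prediction that it describes Jackiw--Teitelboim (JT) gravity on a disk with a long boundary.
The boundary theory is now rigorously understood.
Its measure was constructed by Bauerschmidt, Losev and Wildemann \cite{BLW}, and Losev computed its correlation functions \cite{LosevCorr} and studied its high-temperature limit \cite{LosevHigh}.
The latter work is motivated in part by the expectation that this measure emerges from JT gravity, at a temperature determined by the gravitational parameters.

After the dilaton is integrated out, the JT path integral over disks cut out of the hyperbolic plane takes the form \cite[(1.1)]{SY}
\begin{equation}\label{eqFormal}
\int \mathcal{D}\omega\; e^{p\,\Area(\omega)}.
\end{equation}
Here $\omega$ is a simple closed curve of given length, and the \emph{pressure} $p$ is the boundary value of the dilaton.
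The usual derivation of the Schwarzian action \cite{MSY} assumes that $\omega$ is a smooth curve, encoded by a reparametrisation of the circle.
Typical curves in \eqref{eqFormal} are not of this kind, since they are rough and backtrack on small scales.
Kitaev and Suh \cite{KS} and Yang \cite{Yang} solved the model in which $\omega$ is a Brownian loop, but such a loop does not bound a disk.
Stanford and Yang \cite{SY} restored the constraint by defining \eqref{eqFormal} through self-avoiding polygons.
They predicted, on the basis of an effective description, that long loops at large pressure are again governed by the Schwarzian theory.

\medskip

In this work we prove that prediction for off-lattice polygons, for every fixed ratio between the cutoff $a$ and the length $1/p$ set by the pressure.
We obtain both the partition function and the law of the curve.
To our knowledge, this is the first rigorous derivation of the Schwarzian measure from \eqref{eqFormal} with the self-avoidance constraint.

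There are several related mathematical results.
Vargas Pallete, Wang and Wolfram \cite{VWW} express the Schwarzian action of a smooth diffeomorphism through the geometry of a curve in the hyperbolic plane.
Chekhov \cite{Chekhov} discretises the Schwarzian action itself using ideal polygons, and a rigorous continuum limit, due to Budd and Chekhov, is announced in \cite{GS}.
Ferrari \cite{Ferrari} proposes a different microscopic definition of JT gravity, in which disks are immersed rather than embedded.
Ang \cite{Ang} proves a scaling limit for a model of that kind in zero curvature.
We do not treat immersed disks here.

\subsubsection{Probabilistic setting}

Let $\Hyp=\{(x,y):y>0\}$ be the hyperbolic plane, with distance $d$, area measure $\vol=y^{-2}\dd x\dd y$ and base point $o=(0,1)$.
Throughout the paper we fix
\begin{itemize}
\item a non-increasing $q:[0,\infty)\to[0,\infty)$ which vanishes on $(1,\infty)$ and has $\int_{\R^2}q(|u|)\dd u=1$;
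\item a crossing penalty $\varrho\in[0,1]$, with the convention $0^0=1$.
\end{itemize}
A \emph{polygon} is a sequence $\omega=(\omega_j)_{j\in\Z/n\Z}$ in $\Hyp$ with $\omega_0=o$, in which consecutive points are joined by geodesic edges.
Let $\cross(\omega)$ be the number of pairs of non-adjacent edges that meet, and let $\Area(\omega)=\oint_\omega \dd x/y$ be the signed enclosed area.

\begin{defn}
The \emph{JT measure} with cutoff $a$, pressure $p$ and $n$ sides is
\begin{equation}\label{eqJT}
\dd\JT(\omega)=\varrho^{\cross(\omega)}\,e^{p\,\Area(\omega)}
\prod_{j\in\Z/n\Z}a^{-2}q\Big(\frac{d(\omega_j,\omega_{j+1})}{a}\Big)
\prod_{j=1}^{n-1}\vol(\mathrm{d}\omega_j).
\end{equation}
We denote its total mass by $Z(a,p,n)$.
\end{defn}

The main case is $\varrho=0$, which is the self-avoiding model of \cite{SY}.
If moreover $q$ is constant on $[0,1]$, then $\JT$ is a multiple of the volume measure on simple polygons with sides at most $a$, tilted by $e^{p\,\Area}$.
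The case $\varrho=1$ is the random walk model of \cite{KS,Yang}.

The temperature of the limit is determined by a planar quantity.
For $f\geq0$ consider walks $0=\omega_0,\dots,\omega_k$ in $\R^2$ pulled by a horizontal force $f$, and set
\begin{equation}\label{eqMu}
c_k(f)=\int \varrho^{\cross(\omega)}e^{f x_k}\prod_{j=1}^k q(|\omega_j-\omega_{j-1}|)\dd\omega_j,
\qquad \mu(f)=\lim_{k\to\infty}c_k(f)^{1/k},
\end{equation}
where $x_k$ is the first coordinate of $\omega_k$.
The limit exists by submultiplicativity.
By Corollary~\ref{crlFlat} below, $\mu$ is analytic on $(0,\infty)$, and the speed $v=\mu'(f)/\mu(f)$ is positive.

We fix arbitrary $f>0$ and $\sigma>0$, and consider the regime
\begin{equation}\label{eqRegime}
a\to0,\qquad ap\to f,\qquad \frac{\Lambda}{p}\to\sigma^2,\qquad\text{where }\Lambda=v\,n\,a.
\end{equation}
One should think of $\Lambda$ as the length of the polygon after its microscopic wiggles are smoothed out.

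Finally, let $\T=\R/\Z$, and let $\FMeas$ be the Schwarzian measure on $\Diff^1(\T)/\SL$ constructed in \cite{BLW}.
Its total mass is
\begin{equation}
\PartF(\sigma^2)=\Big(\frac{2\pi}{\sigma^2}\Big)^{3/2}e^{2\pi^2/\sigma^2}
=\int_0^\infty e^{-\sigma^2k^2/2}\sinh(2\pi k)\,2k\dd k.
\end{equation}

\subsection{Main results}

\subsubsection{Partition function}

\begin{thr}\label{thrPartition}
There is a function $\lambda=\lambda(a,p)$, which does not depend on $n$ and tends to $\mu(f)$ as $a\to0$ and $ap\to f$, such that in the regime \eqref{eqRegime}
\begin{equation}
\lambda^{-n}\,e^{2\pi p}\,Z(a,p,n)\longrightarrow\frac{1}{2\pi}\,\PartF(\sigma^2).
\end{equation}
\end{thr}

The factor $\lambda^n$ is the ground state energy, and $e^{2\pi p}$ is the Gauss--Bonnet term in the JT action.
No constant depending on $q$, $\varrho$ or $f$ remains in the limit.

\begin{rmrk}
To leading order $\sigma^2=\frac np\,\partial_p\log\mu(ap)$.
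Stanford and Yang use the conjectural scaling $E_0\propto-p^{4/3}$ for the ground state energy.
With this input our formula turns $\sinh(2\pi k)$ into $\sinh\big(\sqrt6\,\pi p\sqrt{(E-E_0)/|E_0|}\big)$, in agreement with \cite[(1.3)--(1.4)]{SY}.
\end{rmrk}

\subsubsection{Shape of the polygon}

Up to isometry, a polygon is determined by the distances between its vertices.
We record them in the function $D_n\in C(\T^2)$ obtained by bilinear interpolation from
\begin{equation}
D_n\Big(\frac jn,\frac kn\Big)=\frac{2}{\Lambda}\sinh\frac{d(\omega_j,\omega_k)}{2}.
\end{equation}
For $\phi\in\Diff^1(\T)/\SL$ let $D_\phi$ be the reciprocal of the cross-ratio observable,
\begin{equation}
D_\phi(s,t)=\frac{\big|\sin\big(\pi[\phi(t)-\phi(s)]\big)\big|}{\pi\sqrt{\phi'(s)\phi'(t)}}.
\end{equation}

\begin{thr}\label{thrMeasure}
Let $\omega$ and $\phi$ be sampled from the normalised measures $\JT$ and $\FMeas$.
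In the regime \eqref{eqRegime}, $D_n$ converges in law to $D_\phi$ in $C(\T^2)$.
Moreover, $\Area(\omega)/\Lambda\to1$ in probability.
\end{thr}

By the last assertion, for $\varrho=0$ nothing changes if we keep only counterclockwise polygons, for which $\Area$ is the ordinary area.
The next theorem shows that the reparametrisation ansatz of \cite{MSY} holds for a typical polygon.

\begin{thr}\label{thrShape}
Along any sequence satisfying \eqref{eqRegime}, the polygons can be coupled with $\phi$ so that the following holds almost surely.
For any representative $\phi\in\Diff^1(\T)$, the polygons can be moved by isometries so that their vertices have hyperbolic polar coordinates
\begin{equation}
r_j=\log\frac{\Lambda}{\pi\,\phi'(j/n)}+o(1),\qquad \psi_j=2\pi\,\phi(j/n)+o(1),
\end{equation}
uniformly in $j$.
\end{thr}

\begin{rmrk}
Since $f$ and $\sigma$ are arbitrary, a diagonal argument extends the results to sequences along which $ap\to0$, or $\sigma\to\infty$, slowly enough.
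The second case places the high-temperature theory of \cite{LosevHigh} inside the JT model.
We have no rate in either case.
In particular, we do not take the limit $a\to0$ at fixed $p$, which is the order of limits in \cite{SY} and would require a scaling limit for the critical self-avoiding walk.
\end{rmrk}

\subsection{Ideas of the proofs}

There are about $a^{-2}$ steps, and $Z(a,p,n)$ carries the factor $e^{-2\pi p}$.
So the free energy per step is needed with error $o(a^2)$, for an event whose cost is exponential in $1/a$.
We avoid expanding the free energy by using exact symmetries.

\paragraph{Open arcs.}
The form $\dd x/y$ and the family of vertical geodesics are invariant under the affine group.
If we cut an arc at the vertical geodesics that it crosses only once, we obtain a random walk on this group.
The pieces are short because of a mass gap for the planar model.
Rotation invariance of the plane then forces $\log y$ to have variance $1/p$ per unit length, and the arc converges to the curve $(\int e^{\xi},e^{\xi})$, where $\xi$ is a Brownian motion.

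The renewal method for planar walks goes back to Kesten \cite{Kesten}, Chayes and Chayes \cite{CC}, and Ioffe and Velenik \cite{IV}; see also \cite{Beaton}.
Those works concern lattice walks, so we prove the off-lattice statements that we need.

\paragraph{Closing the loop.}
A closed curve has no preferred point at infinity.
We therefore cut the polygon into three arcs and a geodesic triangle, and view each arc from its own point at infinity.
This gives an exact formula for $\JT$, in which three independent arcs are coupled by an explicit kernel and by their mutual crossings.
The crossings localise at the three junctions, where they cancel the normalising constants of the arcs.
The kernel converges to a Bessel integral which reproduces the Schwarzian measure.
In the continuum such decompositions appear in \cite{Yang,GS}.

\paragraph{Uniform integrability.}
The kernel is unbounded, and degenerate triangles could a priori dominate.
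We show that each long arc costs at least $e^{-(\pi-o(1))p}$, wherever it ends.
Thus only nearly ideal triangles can produce the factor $e^{-2\pi p}=e^{-3\pi p}e^{\pi p}$.
For these triangles a martingale estimate controls the kernel.

\subsection{Organisation of the paper and notations}

Section~\ref{sectSchw} collects the facts about the Schwarzian measure that we use.
Sections~\ref{sectFlat} and~\ref{sectHyp} treat open walks in $\R^2$ and in $\Hyp$.
In Section~\ref{sectGlue} we glue walks into polygons, and in Section~\ref{sectProofs} we prove the theorems.

\begin{enumerate}
\item Positive constants $C,c$ may change from line to line and never depend on $a$.
From Section~\ref{sectHyp} on, we work along a sequence satisfying \eqref{eqRegime}, with $a$ small enough.
Thus $p\asymp\Lambda\asymp a^{-1}$ and $n\asymp a^{-2}$.

\item A \emph{walk} $(\omega_0,\dots,\omega_k)$ in $\R^2$ or $\Hyp$ has vertices $\omega_j=(x_j,y_j)$ joined by geodesic edges, along which $x$ is monotone.
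All our measures have densities, so we ignore ties between coordinates.

\item An index $j\in[0,k]$ is a \emph{renewal time} if $x_i<x_j<x_{i'}$ whenever $i<j<i'$; for $j=0$ or $j=k$ only the relevant inequality is required.
A \emph{bridge} is a walk for which $0$ and $k$ are renewal times.
It is \emph{irreducible} if $k\geq1$ and there are no others.
A \emph{head} has $k$ as its only renewal time, and a \emph{tail} has $0$ as its only renewal time.
A walk with a renewal time is, in a unique way, a head followed by irreducible bridges and a tail.
We call these its \emph{pieces}.

\item If a walk is cut in two, then $\varrho^{\cross}$ is at most the product of the corresponding factors for the two parts.
We refer to this as \emph{submultiplicativity}.
Equality holds for a cut at a renewal time.
\end{enumerate}

\section{Schwarzian Measure on the circle}\label{sectSchw}

Let $\xi$ be a Brownian motion with variance $\sigma^2$ and $\xi(0)=0$.
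Set
\[
Q_\xi(t)=\int_0^te^{\xi(s)}\dd s,\qquad
D_\xi(s,t)=\frac{|Q_\xi(t)-Q_\xi(s)|}{e^{(\xi(s)+\xi(t))/2}}.
\]
We identify $\FMeas$ through the following description of its marginals.

\begin{prp}[{\cite[Section 5.1]{LosevHigh}}]\label{prpMarginal}
Let $T\in(0,1)$, and let $F(D)$ be a bounded function of finitely many values $D(s_j,t_j)$ with $s_j,t_j\in[0,T]$.
Then
\[
\int F(D_\phi)\dd\FMeas(\phi)
=\int_0^\infty\E\big[F(D_\xi)\cos(k\xi(T))\big]\,e^{-(1-T)\sigma^2k^2/2}\sinh(2\pi k)\,2k\dd k.
\]
\end{prp}

The next statement is a form of a theorem of Matsumoto and Yor.

\begin{prp}\label{prpMY}
Let $T>0$ and $\zeta=4/(\sigma^2D_\xi(0,T))$.
Conditionally on the restriction of $D_\xi$ to $[0,T]^2$, the mean of $\cos(k\xi(T))$ is $K_{2ik}(\zeta)/K_0(\zeta)$.
\end{prp}

\begin{proof}
Let $B$ be a standard Brownian motion and $Y_t=e^{-B_t}\int_0^te^{2B_s}\dd s$.
By \cite{MY}, given $(Y_s)_{s\leq t}$ the variable $B_t$ has density $e^{-\cosh(b)/Y_t}/(2K_0(1/Y_t))$.
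Take $\xi(t)=2B_{\sigma^2t/4}$, so that $Y_{\sigma^2t/4}=\sigma^2D_\xi(0,t)/4$.
For $0<s<t$ we have $D_\xi(s,t)=D_\xi(0,s)D_\xi(0,t)\int_s^tD_\xi(0,u)^{-2}\dd u$.
Hence $Y$ and $D_\xi$ carry the same information.
It remains to use $K_{2ik}(\zeta)=\frac12\int_\R e^{-\zeta\cosh b}\cos(2kb)\dd b$.
\end{proof}

We also need two classical facts about Bessel functions; see \cite{Yakubovich}.
The first is the Kontorovich--Lebedev inversion of Macdonald's product formula,
\begin{equation}\label{eqMacdonald}
\exp\Big\{-\frac12\Big(\frac{\zeta_2\zeta_3}{\zeta_1}+\frac{\zeta_1\zeta_3}{\zeta_2}+\frac{\zeta_1\zeta_2}{\zeta_3}\Big)\Big\}
=\frac{16}{\pi^2}\int_0^\infty k\sinh(2\pi k)\prod_{j=1}^3K_{2ik}(\zeta_j)\dd k.
\end{equation}
The second is the bound $|K_{2ik}(\zeta)|\leq e^{-2\beta k}K_0(\zeta\cos\beta)$ for $k\geq0$ and $\beta\in[0,\pi/2)$.
With $\beta=1.1$ it gives
\begin{equation}\label{eqBesselBound}
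|K_{2ik}(\zeta)|\leq C\,e^{-2.2k}\,e^{0.6\zeta}K_0(\zeta).
\end{equation}

\section{Pulled walks in the plane}\label{sectFlat}

Let $w_k$ be the measure in the integral \eqref{eqMu}, divided by $\mu(f)^k$.
By Fekete's lemma its total mass satisfies $1\leq|w_k|\leq e^{o(k)}$.

\begin{lmm}\label{lmmSlow}
There exists $\delta_0>0$ such that $w_k(x_k\leq\delta_0k)\leq Ce^{-ck}$.
\end{lmm}

\begin{proof}
The left-hand side is at most $\mu(f)^{-k}e^{f\delta_0k}c_k(0)$, so it suffices to show that $\mu(f)>\mu(0)$.
We use the unfolding argument of Hammersley and Welsh \cite{HW}.

Walks that always move to the right have no crossings, so $\mu(0)\geq1/2$.
Weight $k$-step walks at zero force by $z^k$, with $z=1/\mu(0)$.
Their total weight, summed over $k$, is infinite.
Let $B$ be the total weight of bridges with at least one step.

Cutting a walk at its leftmost vertex gives two walks that stay to the right of their starting points.
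Cut such a walk at its rightmost vertex, then at the leftmost vertex of the remainder, and so on.
The parts are bridges and mirror images of bridges, with strictly decreasing widths.
So the total weight of all walks is at most $(\sum_rB^r/r!)^2$, and $B=\infty$.

It follows that irreducible bridges have total weight at least $1$.
After inserting the factor $e^{fx_k}>1$ this weight exceeds $1$, and by monotone convergence it still does so for some $z<1/\mu(0)$.
For this $z$ we get $\sum_kz^kc_k(f)=\infty$, so $\mu(f)\geq1/z>\mu(0)$.
\end{proof}

\begin{prp}\label{prpGap}
The $w_k$-measure of walks with no renewal time in $(0,k)$ is at most $Ce^{-ck}$.
\end{prp}

\begin{proof}
Call $[i,i']$ an \emph{inversion} if $i'-i\geq R$ and $x_{i'}\leq x_i$.
The integer $R$ is chosen in the first step.

\textbf{Step 1.}
We show that walks whose inversions cover a length of at least $k/10$ have exponentially small measure.
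Such a walk has pairwise disjoint inversions of total length at least $k/20$, and there are at most $k/R$ of them.
The number of possible families of intervals is at most $Ce^{\eps(R)k}$, where $\eps(R)\to0$ as $R\to\infty$.
Apply Lemma~\ref{lmmSlow} to the inversions, and the bound $|w_j|\leq C_\eta e^{\eta j}$ to the gaps between them.
By submultiplicativity the measure in question is at most
\[
Ce^{\eps(R)k}\,(CC_\eta)^{k/R+1}\,e^{\eta k-ck/20}.
\]
This is exponentially small if we take first $\eta$ small and then $R$ large.

\textbf{Step 2.}
Let $\mathcal N$ be the set of the remaining walks with no renewal time in $(0,k)$.
For $\omega\in\mathcal N$ and $k$ large, at least $k/2$ integers in $[2R,k-2R]$ are at distance more than $R$ from all inversions.
Select greedily a set $G(\omega)$ of $t=\lfloor k/(20R)\rfloor$ of them, at mutual distances at least $5R$.
For $j\in G(\omega)$,
\begin{equation}\label{eqNoInv}
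x_i<x_{i'}\qquad\text{whenever }i'-i\geq R,\quad i\leq j+R,\quad i'\geq j-R.
\end{equation}
Let $j_-$ be the time of the maximum of $x$ on $[0,j]$, and $j_+$ the time of its minimum on $[j,k]$.
By \eqref{eqNoInv}, $j-R<j_-\leq j\leq j_+<j+R$.

Take $G'\subset G(\omega)$ with $r$ elements.
For each $j\in G'$ delete the increments between $j_-$ and $j_+$, and concatenate the remaining increments into a walk $\omega'$.
Each retained part ends at its rightmost vertex, except possibly the last one, and starts at its leftmost vertex, except possibly the first one.
So the $r$ junctions are renewal times of $\omega'$, and $\cross(\omega')\leq\cross(\omega)$.

Suppose that an interior renewal time of $\omega'$ comes from a time $i$ at distance more than $2R$ from $G'$.
Then $i$ is a renewal time of its own part.
By \eqref{eqNoInv}, applied to the neighbouring elements of $G'$, it is a renewal time of $\omega$, which is impossible.
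Therefore $\omega'$ has at most $(4R+1)r$ interior renewal times.

\textbf{Step 3.}
The pair $(\omega,G')$ can be recovered from $\omega'$, the set of junctions, the deleted strings of increments, and the position of $j$ in each string.
Given $\omega'$, there are at most $2^{(4R+1)r}$ possible sets of junctions.
Each string has at most $2R$ increments.
The encoding only permutes increments, and it does not decrease $\varrho^{\cross}$.
Hence
\[
\binom tr\,w_k(\mathcal N)\leq C_R^{\,r}\sum_{k'\leq k}|w_{k'}|=C_R^{\,r}\,e^{o(k)},
\]
where $C_R\geq1$ does not depend on $r$ or $k$.
Since $\binom tr\geq(t/r)^r$, the choice $r=\lfloor t/(2C_R)\rfloor$ gives $w_k(\mathcal N)\leq2^{-r}e^{o(k)}$.
\end{proof}

\begin{crl}\label{crlFlat}
The measures $w_k$, restricted to irreducible bridges and summed over $k$, form a probability measure.
Let $\bar N$ be the number of steps and $(\bar X,\bar Y)$ the endpoint under this measure.
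Then $\mu$ is analytic at $f$, and
\begin{equation}\label{eqWard}
\E\bar X=v\,\E\bar N,\qquad \E\bar Y^2=\E\bar X/f.
\end{equation}
Moreover, the $w_{3k}$-measure of walks with no renewal time in $[k,2k]$ is at most $Ce^{-ck}$.
\end{crl}

\begin{proof}
Weight $k$-step walks by $z^k$ and pull them by a force $\mathbf f\in\R^2$, with $(z,\mathbf f)$ close to $(1/\mu(f),(f,0))$.
Steps are bounded, so by Proposition~\ref{prpGap} heads, tails, irreducible bridges, and walks with no renewal time all have finite total weights, analytic in $(z,\mathbf f)$.
Let $I(z,\mathbf f)$ be the weight of irreducible bridges.
By rotation invariance, the weight of all walks is $\sum_kz^kc_k(|\mathbf f|)$.
The decomposition into pieces shows that this is finite if and only if $I<1$.

Since $\partial_zI>0$, the equation $I=1$ holds at the base point, and its analytic solution nearby is $z=1/\mu(|\mathbf f|)$.
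Differentiate $I(1/\mu(|\mathbf f|),\mathbf f)=1$ once in the horizontal direction and twice in the vertical direction.
The corresponding derivatives of $\log\mu(|\mathbf f|)$ are $v$ and $v/f$, and we obtain \eqref{eqWard}.

A walk as in the last assertion has either no renewal time, or a piece with at least $k$ steps.
Bridges of any given length have total weight at most $1$, as this weight is a renewal probability.
The bound follows from Proposition~\ref{prpGap} by summing over the position of the long piece.
\end{proof}

\section{Walks in the hyperbolic plane}\label{sectHyp}

\subsection{Renewal structure}

For $z>0$, define a measure on $m$-step walks from $o$ by
\begin{equation}\label{eqW}
W_m(\mathrm d\omega)=z^m\varrho^{\cross(\omega)}\,y_m^{1/2}\exp\Big\{p\int_\omega\frac{\dd x}{y}\Big\}
\prod_{j=1}^ma^{-2}q\Big(\frac{d(\omega_{j-1},\omega_j)}{a}\Big)\vol(\mathrm d\omega_j).
\end{equation}
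Identify $g=(x,y)\in\Hyp$ with the affine isometry $w\mapsto x+yw$, and write $\omega_j=g_1\cdots g_j\,o$.
The integral of $\dd x/y$ along the geodesic from $o$ to $(x,y)$ is $2\arctan\frac{x}{1+y}$.
So $W_m$ is $\varrho^{\cross}$ times a product measure, in which each increment $g_j$ has the weight
\[
z\,a^{-2}q\big(d(o,g)/a\big)\exp\Big\{2p\arctan\frac{x}{1+y}\Big\}\,y^{-3/2}\dd x\dd y.
\]
In particular $W_m$ is submultiplicative, and it factorises at renewal times.

This weight is invariant under $(x,y)\mapsto(x/y,1/y)$.
Hence $W_m$ is invariant under \emph{reversal}: run the walk backwards, move its starting point to $o$ by an affine map, and reflect in the line $x=0$.
Reversal exchanges heads and tails and preserves irreducible bridges.

To compare with planar walks we use the map
\[
\Psi(x,y)=\big(x,\tfrac12(x^2+y^2-1)\big).
\]
It sends geodesics to straight lines and keeps the coordinate $x$.
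Thus it preserves crossings and renewal times.

\begin{lmm}\label{lmmCompare}
Let $k\leq1/a$, and put $\eps=ka+|ap-f|+|z\mu(f)-1|$.
If $\eps$ is small, the image of $W_k$ under $e^{-Cka}a^{-1}\Psi$ is at most $e^{C'k\eps}w_k$, for suitable constants $C,C'$.
For fixed $k$ and $z\to z_0$, the image of $W_k$ under $a^{-1}\Psi$ converges in total variation to $(z_0\mu(f))^kw_k$.
\end{lmm}

\begin{proof}
The walk stays in the ball of radius $ka$ around $o$.
Since $\Psi$ has differential $\mathrm{Id}$ at $o$, it distorts lengths and areas in this ball by a factor $e^{O(ka)}$.
For $C$ large, the image of an edge of length $d$ therefore has length at most $d/a$, and so the non-increasing factor $q$ can only increase.
All other factors in \eqref{eqW} agree with their planar counterparts up to $e^{O(\eps)}$ per step.
The second claim follows by dominated convergence, because $q$ is continuous off a countable set.
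\end{proof}

Fix $c_0\in(0,10^{-3})$ small enough in terms of $q,\varrho,f$, and let $L=\lfloor c_0/a\rfloor$.
By Lemma~\ref{lmmCompare}, the three exponential bounds of Section~\ref{sectFlat} hold for the measures $W_k$ with $k\leq3L$, provided that $|z\mu(f)-1|\leq c_0$.
In the first of them, the event now reads $x_k\leq\delta_0ak$.

\emph{From now on we choose $z$ so that irreducible bridges with at most $3L$ steps have total weight one, and we set $\lambda=1/z$.}
For fixed $z$ near $1/\mu(f)$, this total weight converges to its planar analogue by dominated convergence.
So the choice is possible, it depends only on $(a,p)$, and $\lambda\to\mu(f)$.

Under the resulting probability measure, let $N$ be the number of steps of the bridge and let $(X,e^\eta)$ be its endpoint.
Then $X>0$ and $X,|\eta|\leq2aN$, and $N$ has an exponential tail uniformly in $a$.
The triple $(N,X/a,\eta/a)$ converges in law to $(\bar N,\bar X,\bar Y)$.
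By reversal and \eqref{eqWard},
\begin{equation}\label{eqMoments}
\E\eta=0,\qquad \frac{\E X}{a\,\E N}\to v,\qquad \frac{p\,\E\eta^2}{\E X}\to1.
\end{equation}
Let $\mathsf u_m$ be the probability that a partial sum of independent copies of $N$ equals $m$.
We have
\begin{equation}\label{eqRenewal}
|\mathsf u_m-1/\E N|\leq Ce^{-cm}.
\end{equation}
Indeed, $\E s^N\to\E s^{\bar N}$ uniformly on a disk of radius larger than $1$, and $\bar N=1$ with positive probability.
By Hurwitz's theorem, the only zero of $1-\E s^N$ in a fixed disk of radius larger than $1$ is a simple zero at $1$.
Cauchy's formula gives \eqref{eqRenewal}.

Call a walk \emph{regular} if it has a renewal time and all its pieces have at most $3L$ steps.
A \emph{defect} is a sub-walk $(\omega_i,\dots,\omega_{i+k})$ of one of two kinds:
\begin{itemize}
\item $L\leq k\leq2L$ and $x_{i+k}-x_i\leq\delta_0ak\,y_i$;
\item $k=3L$, and the sub-walk has no renewal time of its own in $[i+L,i+2L]$.
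\end{itemize}

\begin{lmm}\label{lmmMass}
Let $S_m$ be the total mass of $W_m$.
For $m\leq n$ we have $S_m\leq C$.
For $3L\leq m\leq n$, the walks that have a defect or are not regular have $W_m$-measure at most $e^{-cp}$.
Finally, there is $S_\infty\in(0,\infty)$ such that $S_m\to S_\infty$ whenever $3L\leq m\leq n$.
\end{lmm}

\begin{proof}
Heads with at most $3L$ steps have a total weight that converges to a planar constant $H\in[1,\infty)$, with uniformly exponential tails in the length.
The same holds for tails.
So regular walks have measure at most $C$, and by \eqref{eqRenewal} this measure tends to $S_\infty=H^2/\E\bar N$ as $m\to\infty$.
For $m\leq3L$, a walk that is not regular has no renewal time, so $S_m\leq C$ in this range.

Let $m\geq3L$ and suppose that there is no defect.
Then $x_{i'}>x_i$ whenever $i'-i\geq L$.
Consequently, a renewal time in the middle third of a sub-walk with $3L$ steps is a renewal time of the whole walk.
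Every such sub-walk has one, so the walk is regular.

By submultiplicativity, walks with a defect have measure at most $CnLe^{-cL}\max_{j<m}S_j^2$.
As $nLe^{-cL}\to0$, induction on $m$ gives $S_m\leq C$, and the other claims follow.
\end{proof}

\subsection{Scaling limit of an arc}

Let $P_m=W_m/S_m$.

\begin{prp}\label{prpArc}
Suppose that $m\leq n$ and $m/n\to\tau>0$. Under $P_m$ the following hold.
\begin{enumerate}
\item[(a)] The process $(\Lambda^{-1}x_{\lfloor nt\rfloor\wedge m},\log y_{\lfloor nt\rfloor\wedge m})_{t\in[0,\tau]}$ converges in law, uniformly in $t$, to $(Q_\xi,\xi)$.
Also $\Lambda^{-1}\int_\omega\dd x/y\to\tau$ in probability.
\item[(b)] For each $M$, the first $M$ steps of the walk, mapped by $a^{-1}\Psi$, converge to an absolutely continuous law which does not depend on $\tau$.
The same holds for the reversed walk.
These two convergences are joint with (a), and the three limits are independent.
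\item[(c)] For every $\eps>0$ there are $M$ and $\delta'>0$ such that, with probability at least $1-\eps$, we have $x_j\geq\delta'aj$ for all $j\geq M$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma~\ref{lmmMass} we may restrict to regular walks.
Then the pieces are an independent head, tail and i.i.d.\ sequence of bridges, conditioned to have $m$ steps in total.
By \eqref{eqRenewal}, the probability of this condition is bounded below.

First consider the unconditioned sequence $(N_k,X_k,\eta_k)$.
After $k$ bridges,
\[
\log y=\eta_1+\dots+\eta_k,\qquad x=\sum_{j\leq k}e^{\eta_1+\dots+\eta_{j-1}}X_j.
\]
By \eqref{eqMoments}, $n\,\E\eta^2/\E N\to\sigma^2$ and $n\,\E X/(\Lambda\,\E N)\to1$.
With high probability all bridges have $O(\log n)$ steps.
So Donsker's theorem for triangular arrays and the law of large numbers give the first part of (a).
The second part follows because the integral of $\dd x/y$ over the $k$-th bridge is $X_k+O(a^2N_k^2)$.

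Now fix the head, the tail, and the first and last $M$ bridges.
By \eqref{eqRenewal}, these are asymptotically independent and have their unconditioned laws, which converge by Lemma~\ref{lmmCompare}.
Given them, the rest is an i.i.d.\ sequence conditioned to have a renewal at a time $m'=m-O(1)$.
Stop this sequence at its first renewal after $m'-m^{1/4}$.
With high probability, the conditional probability of a renewal at $m'$ is then $(1+o(1))/\E N$.
So the stopped sequence is within $o(1)$ of the unconditioned one in total variation.
The remaining steps cover a distance $o(1)$.
This proves (a) and (b).

For (c), note that $x_j$ is at least $\min_iy_i$ times the sum of the $X_k$ over the bridges completed by time $j$, once $j$ is past the head.
The minimum is bounded below in probability by (a), and the length of the head is tight.
By Cram\'er's bound, the sum is at least $caj$ except with probability $Ce^{-cj}$.
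Summing over $j\geq M$ finishes the proof.
\end{proof}

\subsection{Exponential moments}

For a distance $d$ we write
\begin{equation}
\ell=\cosh\frac d2,\qquad \vartheta=\arcsin\frac1\ell,\qquad \zeta=\frac{2p}{\ell}.
\end{equation}
For a walk, these refer to its \emph{chord} $d=d(\omega_0,\omega_m)$.
Recall that
\begin{equation}\label{eqDistance}
2\sinh\frac{d(\omega_j,\omega_k)}{2}=\frac{\sqrt{(x_j-x_k)^2+(y_j-y_k)^2}}{\sqrt{y_jy_k}}.
\end{equation}
So in Proposition~\ref{prpArc} we have $\zeta\to4/(\sigma^2D_\xi(0,\tau))$ in law.

\begin{prp}\label{prpTail}
If $m\leq n$ and $m/n\to\tau>0$, there is $\delta_1>0$ such that
\[
\int e^{0.7\zeta}\,\mathbf 1_{\{\zeta\leq\delta_1p\}}\dd W_m\leq C.
\]
\end{prp}

\begin{proof}
\textbf{Step 1.}
We show that, for $\delta_1$ small,
\begin{equation}\label{eqOneEnd}
W_m(x_m\leq p/u)\leq Ce^{-0.72u},\qquad 0<u\leq\delta_1p.
\end{equation}
We may assume that $u$ is large and, by Lemma~\ref{lmmMass}, that the walk is regular.
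Its head ends at a point with $x\geq0$ and $y\geq e^{-3c_0}$, and its tail only increases $x$.
We integrate out the head and the tail, and drop the condition on the total length, at the cost of a constant factor.

Let $s_k=X_1+\dots+X_k$ and $r=\lfloor m/(2\E N)\rfloor$.
Except with probability $e^{-cm}$, the first $r$ bridges have at most $m-6L$ steps in total, and $s_r\geq cp$.
On this event,
\begin{equation}\label{eqXlower}
x_m\geq e^{-3c_0}\sum_{k\leq r}e^{\eta_1+\dots+\eta_{k-1}}X_k.
\end{equation}
Put $\gamma=0.99u/(ep)$ and $\theta=1.98p\gamma$.
Then $\gamma\leq\delta_1$ and $\theta\geq0.72u$.
Since $|\theta\eta|\leq C\gamma N$ and $\theta\gamma X\leq C\gamma^2N$, Taylor's formula and \eqref{eqMoments} give
\[
\E\,e^{-\theta(\eta+\gamma X)}=1-\theta\gamma\,\E X\,\big(0.01+o(1)\big)+O(\gamma^3).
\]
Here $\theta\gamma\,\E X\geq c\gamma^2$, so the expectation is at most $1$ if $\delta_1$ is small.
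By the maximal inequality for supermartingales, $\eta_1+\dots+\eta_k\geq-1-\gamma s_k$ for all $k$, except with probability $e^{-\theta}$.
In that case \eqref{eqXlower} yields
\[
x_m\geq e^{-1-3c_0}\int_0^{s_r}e^{-\gamma s}\dd s
=\frac{e^{-3c_0}(1-e^{-\gamma s_r})}{0.99}\cdot\frac pu>\frac pu,
\]
because $\gamma s_r\geq cu$ is large.
This proves \eqref{eqOneEnd}.

\textbf{Step 2.}
Cut the walk at time $\lfloor m/2\rfloor$.
Let $x'$ be the final horizontal coordinate of the first half, and $x''$ that of the reversal of the second half.
Then $x_m=x'+y_mx''$.
If $x',x''>0$, then \eqref{eqDistance} gives $\ell\geq x_m/(2\sqrt{y_m})\geq\sqrt{x'x''}$, and hence $\zeta\leq p/x'+p/x''$.
Thus, in all cases, on the event $\{\zeta\leq\delta_1p\}$ we have
\[
\zeta\leq\frac{p}{\max(x',1/\delta_1)}+\frac{p}{\max(x'',1/\delta_1)}.
\]
The claim follows from submultiplicativity and \eqref{eqOneEnd}, applied to the two halves.
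\end{proof}

\section{From walks to polygons}\label{sectGlue}

\subsection{Averaging over the point at infinity}

Let $\mathcal A(\omega)$ be the signed area enclosed by a walk and its chord.
Define $V_m$ as in \eqref{eqW}, with $y_m^{1/2}\exp\{p\int_\omega\dd x/y\}$ replaced by $e^{p\mathcal A(\omega)}$.
Then
\begin{equation}\label{eqGauge}
\dd W_m=y_m^{1/2}\exp\Big\{2p\arctan\frac{x_m}{1+y_m}\Big\}\dd V_m.
\end{equation}
The measure $V_m$ is invariant under rotations around $o$.
So its endpoint has a density with respect to $\vol$ of the form $g_m(d)$, defined for every $d$ by integrating over the interior vertices.
Let $\Phi(d)$ be the average of the factor in \eqref{eqGauge} over the circle of radius $d$.
For rotation-invariant $F$,
\begin{equation}\label{eqVW}
\int F\dd V_m=\int\frac{F}{\Phi(d)}\dd W_m.
\end{equation}

\begin{lmm}\label{lmmPhi}
Uniformly for $\zeta$ in compact subsets of $(0,\infty)$, we have $e^{-\pi p}\,\ell\,\Phi(d)\to K_0(\zeta)/\pi$.
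Moreover, for all $\ell\geq2$,
\[
\ell\,\Phi(d)\geq c\,(1+\zeta)^{-1/2}\,e^{\pi p-2p\vartheta}.
\]
\end{lmm}

\begin{proof}
Write $y=e^b$ and $\chi=\cosh(b/2)$.
On the circle of radius $d$,
\begin{equation}\label{eqCircle}
|x|=2e^{b/2}\sqrt{\ell^2-\chi^2},\qquad \arctan\frac{|x|}{1+y}=\arccos\frac\chi\ell.
\end{equation}
For each sign of $x$ we have $y^{1/2}\,\vol=2\ell\,(\ell^2-\chi^2)^{-1/2}\dd\ell\dd b$, while the annulus has area $8\pi\ell\dd\ell$.
Therefore
\[
\Phi(d)=\frac1{2\pi}\int_{-d}^{d}\frac{\cosh\big(2p\arccos(\chi/\ell)\big)}{\sqrt{\ell^2-\chi^2}}\dd b.
\]
The numerator, divided by $e^{\pi p}$, is at most $e^{-\zeta\chi}$, and it is asymptotic to $\frac12e^{-\zeta\chi}$ for fixed $b$.
The range $\chi\geq\ell/2$ contributes $O(e^{-p})$ to $e^{-\pi p}\ell\Phi$.
So the limit follows from dominated convergence and $\int_\R e^{-\zeta\chi}\dd b=4K_0(\zeta)$.

For the lower bound, keep only $|b|\leq(1+\zeta)^{-1/2}$.
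There $2p\arccos(\chi/\ell)\geq\pi p-2p\vartheta-C\zeta b^2$.
\end{proof}

\subsection{Three arcs and a triangle}

Write $n=m_1+m_2+m_3$, with $m_i/n\to\tau_i>0$.
Cut the polygon into consecutive arcs $\omega^1,\omega^2,\omega^3$ with these numbers of steps.
Their chords $d_1,d_2,d_3$ form a triangle, whose area we denote by $A\in(0,\pi)$.
If $\alpha$ is the angle between the first two sides, the classical area formulae read
\begin{equation}\label{eqTrig}
\sin\frac A2=\frac{\sinh d_1\sinh d_2\sin\alpha}{4\ell_1\ell_2\ell_3},\qquad
\cos\frac A2=\frac{\ell_1^2+\ell_2^2+\ell_3^2-1}{2\ell_1\ell_2\ell_3}.
\end{equation}
The second one gives $\cos(A/2)\geq1/\ell_i$, that is,
\begin{equation}\label{eqAreaBound}
A\leq\pi-2\vartheta_i,\qquad i=1,2,3.
\end{equation}

We have $\Area(\omega)=\sum_i\mathcal A(\omega^i)\pm A$, where the sign is $+$ for a counterclockwise triangle.
By the law of cosines and \eqref{eqTrig}, for each sign the volume element of the two free corners, integrated over rotations around $o$, is
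\[
2\pi\sinh d_1\sinh d_2\dd d_1\dd d_2\dd\alpha
=\frac{\prod_i2\pi\sinh d_i\dd d_i}{16\pi^2\,\ell_1\ell_2\ell_3\sin(A/2)}.
\]
Let $\cross_\times$ count the crossings between different arcs.
Using \eqref{eqVW}, we obtain for isometry-invariant $F$ the exact formula
\begin{equation}\label{eqExact}
\lambda^{-n}e^{2\pi p}\int F\dd\JT=\sum_\pm\int F\,\varrho^{\cross_\times}\,\Ker_\pm\prod_{i=1}^3W_{m_i}(\mathrm d\omega^i),
\end{equation}
where
\[
\Ker_\pm=\frac{e^{2\pi p\pm pA}}{16\pi^2\sin(A/2)\prod_i\ell_i\Phi(d_i)}.
\]
On the right-hand side of \eqref{eqExact}, the three walks are moved by orientation-preserving isometries so that they form a polygon with the given sign.
The integrand is zero if the chords violate the triangle inequality.

\subsection{Degenerate triangles}

\begin{lmm}\label{lmmTwoPoint}
For $1\leq m\leq n$ and all $d$,
\begin{equation}\label{eqTwoPoint1}
g_m(d)\leq Ca^{-3}\,\ell^{-1}e^{-\pi p+2p\vartheta}.
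\end{equation}
If also $m/n\to\tau>0$, then for every $\eps>0$, all small enough $a$ and all $d$,
\begin{equation}\label{eqTwoPoint2}
g_m(d)\leq\ell^{-1}e^{-(\pi-\eps)p}.
\end{equation}
\end{lmm}

\begin{proof}
A single step has density at most $Ca^{-2}$ and length at most $a$.
By \eqref{eqGauge} and submultiplicativity, at any point $w=(x,y)$ with $d(o,w)=d$,
\begin{equation}\label{eqLastStep}
g_m(d)\,y^{1/2}e^{2p\arctan\frac x{1+y}}\leq Ca^{-2}\,W_{m-1}\big(d(\omega_{m-1},w)\leq a\big).
\end{equation}
For $\ell\leq p$, take $y=1$ and $x\geq0$.
Then \eqref{eqTwoPoint1} follows from \eqref{eqCircle} and Lemma~\ref{lmmMass}.
For $\ell>p$, by \eqref{eqCircle} the circle contains at least $c\ell$ points with $x>0$ and $y\in[1,2]$, at mutual distances larger than $2a$.
At each of them the exponent in \eqref{eqLastStep} is at least $\pi p-C$.
Summing over these points gives \eqref{eqTwoPoint1} again.

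To prove \eqref{eqTwoPoint2}, choose $d_0$ with $2\vartheta(d_0)\leq\eps/4$.
For $d\geq d_0$ we can use \eqref{eqTwoPoint1}, so let $d<d_0$.
Let $\mathcal B$ be the ball of radius $2d_0$ around $o$.

If the walk leaves $\mathcal B$, cut it at its first vertex outside.
This vertex ranges over a set of bounded area, and both parts have chords at least $d_0$.
The triangle formed by the three chords has area less than $\pi$.
By \eqref{eqTwoPoint1}, such walks contribute to $g_m(d)$ at most
\[
Cna^{-6}\,e^{-2\pi p+\eps p/2}\,e^{\pi p}.
\]

If the walk stays in $\mathcal B$, then $|x|\leq e^{2d_0}$ and $y\geq e^{-2d_0}$ along it.
So there is an integer $B=B(d_0)\geq3$ such that any $BL$ consecutive steps contain a defect of the first kind.
Split the first $m-1$ steps into $\lfloor(m-1)/(BL)\rfloor\geq cp$ blocks of this length and a remainder.
By Lemma~\ref{lmmMass} and submultiplicativity, these walks have $W_{m-1}$-measure at most $e^{-cp^2}$.
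Arguing as in \eqref{eqLastStep}, we see that they contribute at most $Ca^{-2}e^{-cp^2}$.
\end{proof}

\begin{prp}\label{prpDegenerate}
For every $\delta>0$, the polygons with $\pm A\leq\pi-\delta$ have $\JT$-measure $o(\lambda^ne^{-2\pi p})$.
\end{prp}

\begin{proof}
We bound $\varrho^{\cross_\times}$ by $1$ and use \eqref{eqTwoPoint2} with $\eps=\delta/4$.
The measure in question, divided by $\lambda^n$, is then at most
\[
e^{(\pi-\delta)p-3(\pi-\eps)p}\int_{d_1,d_2\leq na}\int_{-\pi}^{\pi}
\frac{2\pi\sinh d_1\sinh d_2}{\ell_1\ell_2\ell_3}\dd\alpha\dd d_1\dd d_2.
\]
Put $s^2=\sinh d_1\sinh d_2$.
By the law of cosines $\ell_3^2\geq1+s^2\sin^2(\alpha/2)$, so $\int\ell_3^{-1}\dd\alpha\leq Cs^{-1}\log(2+s)$.
Since $s\leq2\ell_1\ell_2$, the whole integral is at most $C(na)^3$.
The prefactor equals $e^{-2\pi p-\delta p/4}$, and the claim follows.
\end{proof}

\subsection{Junctions}

\begin{prp}\label{prpJunction}
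Let $\omega^1,\omega^2,\omega^3$ be independent with laws $P_{m_i}$, glued along a counterclockwise triangle.
Then $\varrho^{\cross_\times}$ converges in law, jointly with the three processes from Proposition~\ref{prpArc}(a).
Its limit is independent of the limiting Brownian motions and has mean $S_\infty^{-3}$.
\end{prp}

\begin{proof}
Fix $\eps>0$.
We work on an event of probability at least $1-C\eps$, on which the bounds supplied by Proposition~\ref{prpArc} hold for the three walks and their reversals.
Constants below may depend on $\eps$.
On this event $\ell_i\asymp p$.
So the triangle exists and, by \eqref{eqTrig}, all its angles are of order $1/p$.

Consider the corner where an arc $\omega^-$ ends and the next arc $\omega^+$ starts.
Let $\alpha$ be the angle of the triangle there, and let $\Gamma$ be the geodesic that bisects it.
We use the coordinates of $\omega^+$, which has $m$ steps, say.
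The corner is then $o$, and
\[
x_m\asymp p,\qquad \max_jx_j\leq(1+o(1))x_m,\qquad y_j\asymp1.
\]
The geodesic through $o$ at the clockwise angle $\beta$ from the upward vertical is
\[
2x=(x^2+y^2-1)\tan\beta.
\]
For the chord of $\omega^+$ the angle is $\beta_0=(2+o(1))/x_m$.
The triangle lies to the left of this chord, so for $\Gamma$ it is $\beta=\beta_0-\alpha/2$.
Hence $\tan\beta=O(1/p)$ and $\tan\beta\leq(2-c)/x_m$.

We have $|y_j^2-1|\leq Caj$, and $x_j\geq\delta'aj$ for $j\geq M$.
Therefore, for $j\geq M$,
\[
2x_j-(x_j^2+y_j^2-1)\tan\beta\geq c\,x_j-Caj/p>0.
\]
Half-planes are convex, so after its first $M$ edges $\omega^+$ stays strictly on one side of $\Gamma$.
By reversal, $\omega^-$ stays on the other side, apart from its last $M$ edges.
Thus every crossing between the two arcs lies within distance $Ma$ of the corner.
By Proposition~\ref{prpArc}(c), it involves only the $M'$ edges of each arc next to the corner, for some $M'=M'(\eps)$.

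In our coordinates, $\omega^-$ is obtained by moving its endpoint to $o$ by an affine map, and then rotating around $o$.
Both chords make an angle $O(1/p)$ with the respective vertical directions, and $\alpha=O(1/p)$.
So the rotation is by $O(1/p)$, and it disappears after the blow-up $a^{-1}\Psi$.
The number of crossings among finitely many edges is locally constant at almost every configuration.

Proposition~\ref{prpArc}(b) now shows, on letting $\eps\to0$, that the numbers of crossings at the three corners converge jointly to three i.i.d.\ finite random variables.
These are independent of the Brownian motions.
Let $\kappa$ be the mean of $\varrho$ raised to one of them.

Finally, concatenate the increments of two independent walks with law $P_m$, where $m=\lfloor n/2\rfloor$.
The same argument applies, with $\Gamma$ vertical and no rotation.
It gives $S_{2m}/S_m^2\to\kappa$.
By Lemma~\ref{lmmMass}, $\kappa=1/S_\infty$.
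\end{proof}

\section{Proofs of the main theorems}\label{sectProofs}

\begin{proof}[Proof of Theorems~\ref{thrPartition} and~\ref{thrMeasure}]
Fix $T\in(0,1)$, and take $m_1=\lceil nT\rceil$ and $m_2=\lfloor(n-m_1)/2\rfloor$.
Let $F$ be a bounded continuous function on $C([0,T]^2)$.
Then $F(D_n)$ depends only on $\omega^1$.
By \eqref{eqExact} and Proposition~\ref{prpDegenerate}, for any $\delta>0$,
\begin{equation}\label{eqMain1}
\lambda^{-n}e^{2\pi p}\int F(D_n)\dd\JT
=S_{m_1}S_{m_2}S_{m_3}\,\E\big[F(D_n)\,\varrho^{\cross_\times}\,\Ker_+\mathbf 1_{\{A>\pi-\delta\}}\big]+o(1),
\end{equation}
where the arcs are independent with laws $P_{m_i}$.

\textbf{Step 1: uniform integrability.}
Take $\delta$ small.
On $\{A>\pi-\delta\}$, inequality \eqref{eqAreaBound} gives $\vartheta_i<\delta/2$.
Hence $\ell_i\geq2$, $\zeta_i\leq\delta_1p$ and $p\vartheta_i\leq0.505\,\zeta_i$.
Averaging \eqref{eqAreaBound} over $i$ gives $A\leq\pi-\frac23\sum_i\vartheta_i$.
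So Lemma~\ref{lmmPhi} yields
\[
\Ker_+\leq C\prod_i(1+\zeta_i)^{1/2}e^{\frac43p\vartheta_i}\leq C\prod_ie^{0.68\zeta_i}.
\]
By Proposition~\ref{prpTail}, the random variables in \eqref{eqMain1} are bounded in $L^{1.02}$.

\textbf{Step 2: the limit.}
Let $\xi_1,\xi_2,\xi_3$ be the independent Brownian motions given by Proposition~\ref{prpArc}.
By \eqref{eqDistance}, $D_n\to D_{\xi_1}$ in law in $C([0,T]^2)$.
Jointly with this, $\zeta_i$ converges to $4/(\sigma^2D_{\xi_i}(0,\tau_i))$, which we also denote by $\zeta_i$.
By Fatou's lemma, the limits satisfy $\E e^{0.7\zeta_i}<\infty$.

If the $\zeta_i$ stay in a compact subset of $(0,\infty)$, then \eqref{eqTrig} gives
\[
p(\pi-A)=\frac12\Big(\frac{\zeta_2\zeta_3}{\zeta_1}+\frac{\zeta_1\zeta_3}{\zeta_2}+\frac{\zeta_1\zeta_2}{\zeta_3}\Big)+o(1).
\]
By Lemma~\ref{lmmPhi} and \eqref{eqMacdonald}, uniformly on such sets,
\[
\Ker_+\longrightarrow\Ker_\infty=\frac1\pi\int_0^\infty k\sinh(2\pi k)\prod_{j=1}^3\frac{K_{2ik}(\zeta_j)}{K_0(\zeta_j)}\dd k.
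\]
By Proposition~\ref{prpJunction}, the crossings contribute the factor $S_\infty^{-3}$, which cancels the limit of $S_{m_1}S_{m_2}S_{m_3}$.
Thus \eqref{eqMain1} converges to $\E[F(D_{\xi_1})\Ker_\infty]$.

\textbf{Step 3: identification.}
Since $3\cdot2.2>2\pi$, the bound \eqref{eqBesselBound} allows us to exchange the expectation with the integral over $k$.
Apply Proposition~\ref{prpMY} to each arc.
The second and third arcs together give $e^{-(1-T)\sigma^2k^2/2}$, so
\[
\E[F(D_{\xi_1})\Ker_\infty]
=\frac1\pi\int_0^\infty\E\big[F(D_{\xi_1})\cos(k\xi_1(T))\big]\,e^{-(1-T)\sigma^2k^2/2}\,k\sinh(2\pi k)\dd k.
\]
A finite measure on $C([0,T]^2)$ is determined by its finite-dimensional marginals.
Hence Proposition~\ref{prpMarginal} gives
\begin{equation}\label{eqMain2}
\lambda^{-n}e^{2\pi p}\int F(D_n)\dd\JT\longrightarrow\frac1{2\pi}\int F(D_\phi)\dd\FMeas(\phi).
\end{equation}
The case $F=1$ is Theorem~\ref{thrPartition}.

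\textbf{Step 4: the whole circle.}
As $T<1$ is arbitrary, \eqref{eqMain2} gives convergence of all finite-dimensional distributions of $D_n$, and tightness on $[0,T]^2$.
Since $\SL$ is unimodular, the law of $D_n$ is invariant under cyclic relabelling of the vertices.
The interiors of the squares $[j/8,j/8+3/4]^2$ cover $\T^2$.
So $D_n$ is tight in $C(\T^2)$ and converges to $D_\phi$.

Finally, $\Area(\omega)$ differs by at most $4\pi$ from $\sum_i\int_{\omega^i}\dd x/y$, where each arc is taken in its own coordinates.
By Proposition~\ref{prpArc}(a), $\Area(\omega)/\Lambda\to1$ in probability under the product law.
Step~1 and Proposition~\ref{prpDegenerate} transfer this to the normalised measure $\JT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrShape}]
By Theorem~\ref{thrMeasure} and Skorokhod's theorem, there is a coupling in which $D_n\to D_\phi$ uniformly, almost surely.
Realise $\Hyp$ as the hyperboloid in Minkowski space $\R^{1,2}$, with $\cosh d(\omega,\omega')=-\langle\omega,\omega'\rangle$.
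Set
\[
U_n(t)=\Lambda^{-1}\omega_{\lfloor nt\rfloor},\qquad
U(t)=\frac{\big(1,\cos2\pi\phi(t),\sin2\pi\phi(t)\big)}{2\pi\phi'(t)}.
\]
Then $-\langle U(s),U(t)\rangle=\frac12D_\phi(s,t)^2$, and $\langle U_n(s),U_n(t)\rangle\to\langle U(s),U(t)\rangle$ uniformly.

The vectors $U(0),U(1/3),U(2/3)$ form a basis, and the corresponding Gram matrices converge.
So after applying Lorentz transformations we may assume that $U_n(j/3)\to U(j/3)$ for $j=0,1,2$.
All these vectors are future-directed, so the transformations are isometries of $\Hyp$.
The products of $U_n(t)$ with the three basis vectors converge uniformly in $t$, and therefore $U_n\to U$ uniformly.
The theorem follows on writing $\omega_j=(\cosh r_j,\sinh r_j\cos\psi_j,\sinh r_j\sin\psi_j)$.
\end{proof}

\end{document}
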